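\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=3cm, bottom=3cm, left=3cm, right=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Counting maximum genus embeddings]{\bf Counting and sampling the maximum genus embeddings of well-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An orientable embedding of maximum genus of a given graph can be found in polynomial time, but it is not known whether such embeddings can be approximately counted, or sampled uniformly, in polynomial time. We show that they can for every $n$-vertex graph in which a uniform spanning tree misses on average at least $400\ln n$ edges of each cut. This covers the graphs of large enough logarithmic edge-connectivity whose edges lie on cycles of bounded length. Embeddings of maximum genus can be exponentially rare for these graphs. The problem for arbitrary graphs is left open.

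We start from a formula of Burman and Zvonkine, which counts the one-face embeddings as a sum over decorated spanning trees with a parity constraint at each vertex. We first turn this formula into an algorithm which converts a random decorated tree into a uniform one-face embedding, for any graph. We then show that, under our hypothesis, the parity constraints can be summed out. What remains is the integral of a log-concave polynomial over a cube.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a connected graph with $n$ vertices and $m$ edges, and let $\beta=m-n+1$. Loops and multiple edges are allowed. An \emph{embedding} of $G$ is a choice, at each vertex, of a cyclic order of the incident half-edges. It describes a cellular drawing of $G$ on a closed oriented surface. There are $\prod_v(d_v-1)!$ embeddings, where $d_v$ is the degree of the vertex $v$. An embedding with $f$ faces has genus $(\beta+1-f)/2$, so the genus is maximum when $f$ is minimum. The embedding is \emph{unicellular} if $f=1$, and we denote by $p(G)$ the proportion of unicellular embeddings.\\

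Xuong~\cite{Xuong} expressed the maximum genus in terms of spanning trees, and Furst, Gross and McGeoch~\cite{FGM} used matroid parity to construct an embedding of maximum genus in polynomial time. On the enumerative side, Burman and Zvonkine~\cite{BZ} proved the following formula. Call \emph{marking} a set $S$ of half-edges obtained by choosing a spanning tree $T$ and then one half of each edge not in $T$. Let $k_v(S)$ be the number of half-edges of $S$ at $v$, and say that $S$ is \emph{even} if all the $k_v(S)$ are even. Then
\begin{equation}\label{eq:BZ}
p(G)=2^{-\beta}\sum_{S\textrm{ even marking}}\wt(S),\qquad\textrm{where }\ \wt(S)=\prod_v\frac{1}{k_v(S)+1}.
\end{equation}
For a single vertex with $2g$ loops this gives the value $1/(2g+1)$ of Harer and Zagier~\cite{HZ}.\\

The sum in~\eqref{eq:BZ} has exponentially many terms, and our aim is to approximate it in polynomial time. We do not achieve this for all graphs, but under the following hypothesis. For an edge $e$, let $w(e)$ be the probability that a uniform spanning tree does not contain $e$. Equivalently, $1-w(e)$ is the effective resistance between the endpoints of $e$. Write $w(F)=\sum_{e\in F}w(e)$, let $V$ be the vertex set, and let $\delta(U)$ be the set of edges between $U$ and $V\setminus U$. We define
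$$\kappa(G)=\min_{\emptyset\neq U\subsetneq V}w(\delta(U)),$$
with $\kappa(G)=\infty$ if $n=1$. Our main result (Theorem~\ref{thm:main}) concerns the graphs with $\kappa(G)\geq 400\ln n$. It states that their embeddings of maximum genus can be counted within a factor $1\pm\eps$, and sampled within total variation distance $\eps$ of uniform, in randomized time polynomial in $m$ and $1/\eps$.

An edge lying on a cycle of length at most $\ell$ has $w(e)\geq1/\ell$ by Rayleigh monotonicity. Hence the result applies to every graph of edge-connectivity at least $400\,\ell\ln n$ whose edges all lie on such cycles. No expansion, density or bound on the diameter is required. When $\beta$ is even we also obtain the estimate
\begin{equation}\label{eq:asymptotic}
p(G)=(1+\theta)\,2^{-m}\int_{[0,1]^V}\ \sum_{T}\ \prod_{uv\notin T}(z_u+z_v)\,dz,\qquad |\theta|\leq n^{-8},
\end{equation}
where $T$ runs over the spanning trees and $uv$ over the edges outside $T$.\\

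In Section~\ref{sec:trees}, we give a proof of~\eqref{eq:BZ} which proceeds one vertex at a time, and deduce an algorithm converting even markings into unicellular embeddings. In Section~\ref{sec:parity}, we write $p(G)$ as the integral in~\eqref{eq:asymptotic} times the expectation of an explicit random variable, and we bound the moments of this variable. The counting and sampling algorithms are given in Section~\ref{sec:algo}.\\

We now compare this with earlier work. Lower bounds on the number of maximum genus embeddings were given by Stahl~\cite{Stahl} and by Dong, Ren, Wang and Wu~\cite{DRWW}, and Chen and Reidys~\cite{CR} studied how many re-embeddings of one vertex preserve unicellularity. Exact counting is polynomial when both the treewidth and the degrees are bounded~\cite{Gross}. The obvious randomized method is to draw uniform embeddings and keep those of maximum genus. It is efficient only when these are not too rare, and we show in Section~\ref{sec:remarks} that it takes exponential time on some of the graphs considered here.

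Approximation schemes were recently found for the common bases of two matroids~\cite{OAI-bases,ChenLiu} and for the perfect matchings of general graphs~\cite{OAI-matchings} (see also~\cite{LiuMeng}). The first of these covers Eulerian tours~\cite{ChenLiu}. The sum~\eqref{eq:BZ}, however, is of matroid parity type, like the number of spanning trees of a 3-uniform hypergraph~\cite{GdM}, and we know of no way to reduce it to either problem.

\section{Unicellular embeddings and markings}\label{sec:trees}
In this section $G$ is an arbitrary connected graph with at least one edge. A \emph{circulation} assigns an integer $x_h$ to each half-edge $h$, in such a way that the two values on each edge add up to $0$, and so do the values around each vertex. The circulations form a lattice $\mathcal{Z}$ of rank $\beta$, and we fix a basis of it. We regard each $x_h$ as a linear form on $\mathcal{Z}\otimes\RR$ and work in the exterior algebra generated by these forms. For an element $\xi$ of this algebra, $[\xi]$ denotes the value of its component of degree $\beta$ on the chosen basis.

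For a set $S$ of half-edges, let $x_S$ be the exterior product of the $x_h$, $h\in S$, in some fixed order. The fundamental cycles of any spanning tree form a basis of $\mathcal{Z}$. It follows that $[x_S]=\pm1$ if $S$ is a marking. For all other sets $[x_S]=0$.

Let $y_0,\ldots,y_r$ be linear forms with sum $0$, and let $\sigma=(i_0,\ldots,i_r)$ be a cyclic order of their indices. We set
$$\omega(\sigma)=\frac12\sum_{a<b}y_{i_a}\wedge y_{i_b}.$$
Since the forms add up to $0$, this does not depend on where the cyclic order is started. In particular, an embedding $\rho=(\rho_v)_{v\in V}$ defines a 2-form $\omega(\rho_v)$ at each vertex, built from the forms $x_h$ with $h$ incident to $v$. The next lemma is the classical description of the intersection form of a ribbon graph.

\begin{lemma}\label{lem:pfaffian}
Let $\rho$ be an embedding and let $\omega=\sum_v\omega(\rho_v)$. Then $[\exp\omega]^2$ is equal to $1$ if $\rho$ is unicellular, and to $0$ otherwise.
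\end{lemma}

\begin{proof}
Thicken the vertices into discs and the edges into bands according to $\rho$. The resulting surface has first homology group $\mathcal{Z}$ and one boundary component per face. Let us compute the intersection number of two circulations $x,x'$, up to a global sign convention.

At each half-edge, draw the strand of $x$ just before the strand of $x'$ in the cyclic order around the vertex. A disc with half-edges $h_1,\ldots,h_d$ then contributes $\sum_{i\leq j}x_{h_i}x'_{h_j}$, and the two strands cross once in each band. If we draw $x'$ before $x$ instead, the disc contributes $\sum_{i<j}x_{h_i}x'_{h_j}$, and the crossings in the bands change sign. Averaging the two counts and using $\sum_ix_{h_i}=0$ gives $\omega(x,x')$.

Now $[\exp\omega]$ is the Pfaffian of $\omega$ (taken to be $0$ if $\beta$ is odd), so its square is the determinant of the intersection form. If there are several faces, a boundary component is a non-zero element of the kernel. If there is one face, capping it with a disc does not change the first homology, and the determinant is $1$ by Poincar\'e duality.
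\end{proof}

We now average over the cyclic order at one vertex. As in~\cite{BZ}, the tool is the family of hook representations of the symmetric group. Here we apply it to the half-edges of a single vertex.

\begin{lemma}\label{lem:average}
Let $y_0,\ldots,y_r$ be linear forms with sum $0$, and let $\sigma$ be a uniform cyclic order of $\{0,\ldots,r\}$. Then
$$\EE\big(\exp\omega(\sigma)\otimes\exp\omega(\sigma)\big)=\sum_{\substack{Q\subseteq\{0,\ldots,r\}\\ |Q|\ \mathrm{even}}}\frac{2^{-|Q|}}{|Q|+1}\ y_Q\otimes y_Q.$$
\end{lemma}

\begin{proof}
By pulling back, it suffices to treat the case where the $y_i$ are the coordinates on the hyperplane $W\subset\RR^{r+1}$ of vectors with sum $0$. Both sides are invariant under permutations of the coordinates. The representations $\bigwedge^kW^*$, $0\leq k\leq r$, are self-dual, absolutely irreducible and pairwise non-isomorphic (see~\cite{FH}). By Schur's lemma, every invariant tensor is therefore a linear combination of the tensors
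$$J_k=\sum_{|Q|=k}y_Q\otimes y_Q,\qquad 0\leq k\leq r.$$

To find the coefficient of $J_k$ on the left-hand side, we evaluate on $u\otimes u$, where $u=(e_1-e_0)\wedge\cdots\wedge(e_k-e_0)$. For $|Q|=k$ we have $y_Q(u)=\pm1$ if $Q\subset\{0,\ldots,k\}$, and $y_Q(u)=0$ otherwise. So $J_k$ takes the value $k+1$.

Next, start the order $\sigma$ at $0$. Then $\omega(\sigma)(e_i-e_0,e_j-e_0)=1/2$ whenever $i,j\neq0$ and $i$ precedes $j$. A skew-symmetric matrix of even size whose entries above the diagonal are all $1$ has Pfaffian $1$. Hence the left-hand side takes the value $2^{-k}$ if $k$ is even, and $0$ if $k$ is odd.
\end{proof}

\begin{theorem}\label{thm:conversion}
Formula~\eqref{eq:BZ} holds for every connected graph $G$. Moreover, there is a randomized polynomial-time algorithm with the following property. If $p(G)>0$ and the input is an even marking $S$ drawn with probability proportional to $\wt(S)$, then the output is a uniform unicellular embedding of $G$.
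\end{theorem}

Here we allow random choices with rational probabilities. They can be simulated by fair bits with exponentially small error.

\begin{proof}
For $Y\subseteq V$, a \emph{$Y$-state} consists of a cyclic order $\rho_v$ at each vertex $v\in Y$, and of a set $S_v$ of half-edges of even size at each vertex $v\notin Y$. Writing $S=\bigcup_{v\notin Y}S_v$, we give it the mass
$$\prod_{v\in Y}\frac{1}{(d_v-1)!}\ \prod_{v\notin Y}\frac{2^{-|S_v|}}{|S_v|+1}\ \Big[x_S\wedge\exp\Big(\sum_{v\in Y}\omega(\rho_v)\Big)\Big]^2.$$
The total mass of the $\emptyset$-states is the right-hand side of~\eqref{eq:BZ}. By Lemma~\ref{lem:pfaffian}, the total mass of the $V$-states is $p(G)$, and it is spread uniformly over the unicellular embeddings.

Take $v\notin Y$ and fix the data at all the other vertices. Forms of even degree commute. So by Lemma~\ref{lem:average}, the sum over $S_v$ of the masses of the $Y$-states equals the sum over $\rho_v$ of the masses of the $(Y\cup\{v\})$-states. This proves~\eqref{eq:BZ}. It also shows that the data away from $v$ have the same law in a random $Y$-state and in a random $(Y\cup\{v\})$-state. We can thus pass from the former to the latter by discarding $S_v$ and drawing $\rho_v$ from its conditional law. Doing this at each vertex in turn gives the algorithm.

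It remains to draw $\rho_v=(h_1,\ldots,h_d)$ in polynomial time. We fix $h_1$ and choose $h_2,h_3,\ldots$ successively. For this it suffices to compute, for a given prefix $h_1,\ldots,h_j$, the average of the squared bracket over the orders of the $r=d-j$ other half-edges. Let $y_1,\ldots,y_r$ be the forms attached to these half-edges, and let $y_0=x_{h_1}+\cdots+x_{h_j}$. Since $y_0\wedge(y_1+\cdots+y_r)=0$, we have
$$\omega(\rho_v)=\frac12\sum_{a<b\leq j}x_{h_a}\wedge x_{h_b}+\omega(\sigma),$$
where $\sigma$ is a uniform cyclic order of $y_0,\ldots,y_r$. Let $\omega'$ be the sum of the first term and of the forms $\omega(\rho_u)$, $u\in Y$, and let $S'=S\setminus S_v$. By Lemma~\ref{lem:average}, the required average is
\begin{equation}\label{eq:prefix}
\sum_{|Q|\textrm{ even}}\frac{2^{-|Q|}}{|Q|+1}\,\big[y_Q\wedge x_{S'}\wedge\exp\omega'\big]^2.
\end{equation}

Let $\Omega$ be the matrix of $\omega'$ in the basis of $\mathcal{Z}$. Let $A$ and $B$ be the matrices whose columns represent the forms $x_h$, $h\in S'$, and $y_0,\ldots,y_r$ respectively. Up to sign, the bracket in~\eqref{eq:prefix} is the Pfaffian of $\Omega$ bordered by $A$ and by the columns of $B$ indexed by $Q$. Expanding along the diagonal therefore gives
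$$\det\begin{pmatrix}\Omega&A&B\\-A^{\top}&0&0\\-B^{\top}&0&t\,\mathrm{Id}\end{pmatrix}=\sum_Q t^{\,r+1-|Q|}\,\big[y_Q\wedge x_{S'}\wedge\exp\omega'\big]^2.$$
This polynomial in $t$ can be computed exactly by interpolation, and~\eqref{eq:prefix} is a linear combination of its coefficients.
\end{proof}

\section{Summing out the parity constraints}\label{sec:parity}
In this section we compare the even markings with the set of all markings. Define
$$\Psi(z)=\sum_{S\textrm{ marking}}\ \prod_vz_v^{k_v(S)}=\sum_T\prod_{uv\notin T}(z_u+z_v),\qquad I=\int_{[0,1]^V}\Psi(z)\,dz,$$
so that $I$ is the sum of $\wt(S)$ over all markings. We generate a marking in four steps.
\begin{enumerate}
\item[(i)] Draw $z\in[0,1]^V$ with density $\Psi/I$.
\item[(ii)] Draw a spanning tree $T$ with probability $\prod_{uv\notin T}(z_u+z_v)/\Psi(z)$.
\item[(iii)] Declare each edge $uv\notin T$ \emph{free} with probability $2\min(z_u,z_v)/(z_u+z_v)$, independently. In particular, loops are always free.
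\item[(iv)] Mark a uniformly chosen half of each free edge, independently. For every other edge outside $T$, mark the half at the endpoint where $z$ is larger.
\end{enumerate}
Step (iii) is analogous to the Edwards-Sokal coupling for the Ising model~\cite{ES}. Given $z$ and $T$, the half of $uv$ at $u$ is marked with probability $z_u/(z_u+z_v)$. Hence a marking $S$ is produced with probability $\wt(S)/I$.

We call \emph{configuration} the outcome of steps (i)-(iii), and \emph{clusters} the connected components of the graph formed by $V$ and the free edges. Let $c$ be the number of clusters. The total number of marked half-edges in a cluster is determined by the configuration. We set
$$X=\begin{cases}2^{c-1}&\textrm{if this number is even for every cluster,}\\0&\textrm{otherwise.}\end{cases}$$

\begin{lemma}\label{lem:exact}
Given the configuration, the marking is even with probability $2^{1-n}X$. Consequently, for every connected graph,
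$$p(G)=2^{-m}\,I\ \EE(X).$$\end{lemma}

\begin{proof}
If $X=0$ the marking cannot be even. Otherwise, choose a spanning tree of free edges in each cluster, and fix the marks on all the other free edges. Working from the leaves, we see that exactly one of the $2^{n-c}$ ways of marking the edges of these trees gives an even marking. This proves the first claim. The even markings thus have total weight $2^{1-n}I\,\EE(X)$, and the second claim follows from~\eqref{eq:BZ}.
\end{proof}

We now show that there is usually a single cluster. For $U\subseteq V$, let $q_U$ be the probability that no edge of $\delta(U)$ is free.

We use two standard facts about spanning trees (see~\cite[Chapters 2 and 4]{LP}). Let $b_e>0$ be resistances, and let $T'$ be a spanning tree drawn with probability proportional to $\prod_{e\notin T'}b_e$. Then
\begin{equation}\label{eq:trees}
\PP(e\notin T')=\frac{b_e}{b_e+r_e}\qquad\textrm{and}\qquad\PP(F\subseteq T')\leq\prod_{e\in F}\PP(e\in T')
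\end{equation}
for every edge $e$ and every set of edges $F$. Here $r_e\in[0,\infty]$ is the effective resistance between the endpoints of $e$ in $G-e$.

\begin{lemma}\label{lem:cut}
For every $\emptyset\neq U\subsetneq V$, and with $\kappa=\kappa(G)$,
$$q_U\leq\big(1+\exp(-\kappa/32)\big)^n\exp\big(-w(\delta(U))/16\big).$$
\end{lemma}

\begin{proof}
For an edge $e=uv$, let $a_e=|z_u-z_v|$ if $e\in\delta(U)$, and $a_e=z_u+z_v$ otherwise. By the definition of the free edges,
\begin{equation}\label{eq:qU}
I\,q_U=\int_{[0,1]^V}\sum_T\prod_{e\notin T}a_e\ dz.
\end{equation}
Fix $z$, and let $L=\{v:z_v<1/2\}$. Let $z'\in[1/2,1]^V$ be obtained from $z$ by adding $1/2$ to the coordinates in $L$, and put $b_e=z'_u+z'_v\in[1,2]$. Let $F$ be the union of $\delta(U)$ and of the set of edges having an endpoint in $L$.

Clearly $a_e\leq b_e$ for all $e$. We claim that $a_e\leq\frac34b_e$ for $e\in F$. Indeed, if $e$ has an endpoint in $L$, then $a_e\leq b_e-\frac12\leq\frac34b_e$. If $e\in\delta(U)$ has no endpoint in $L$, then $a_e\leq\frac12\leq\frac34b_e$.

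Consider the random tree $T'$ associated with the resistances $b_e$. By Rayleigh monotonicity, $r_e$ is at most twice its value for unit resistances. So the first part of~\eqref{eq:trees} gives $\PP(e\notin T')\geq w(e)/2$. Expanding the product below and using the second part of~\eqref{eq:trees}, we get
\begin{align*}
\sum_T\prod_{e\notin T}a_e&\leq\Psi(z')\ \EE\prod_{e\in F}\Big(\frac34+\frac14\mathbf{1}_{e\in T'}\Big)\\
&\leq\Psi(z')\prod_{e\in F}\Big(1-\frac14\PP(e\notin T')\Big)\ \leq\ \Psi(z')\exp\big(-w(F)/8\big).
\end{align*}

Each vertex $v$ satisfies $w(\delta(\{v\}))\geq\kappa$, so $w(F)\geq\kappa|L|/2$. Since also $w(F)\geq w(\delta(U))$, we have
$$w(F)\geq\frac{w(\delta(U))}{2}+\frac{\kappa|L|}{4}.$$
For a fixed set $L$, the map $z\mapsto z'$ is a translation into the cube, so the integral of $\Psi(z')$ over the corresponding points $z$ is at most $I$. These points therefore contribute at most
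$$I\exp\big(-w(\delta(U))/16\big)\exp(-\kappa|L|/32)$$
to~\eqref{eq:qU}. Summing over $L\subseteq V$ completes the proof.
\end{proof}

To sum over all cuts, we proceed as in Karger's work on network reliability~\cite{Karger}. We use the following theorem of Karger and Stein~\cite{KS}: in a graph with $n$ vertices, non-negative edge weights and minimum cut $\kappa>0$, the number of cuts of weight at most $j\kappa$ is at most $n^{2j}$ for every integer $j\geq1$.

\begin{lemma}\label{lem:moments}
Suppose that $\beta$ is even and $\kappa(G)\geq320\ln n$. Then
$$|\EE(X)-1|\leq n^{-8},\qquad\EE(X)\geq3/4,\qquad\EE(X^2)\leq2.$$
\end{lemma}

\begin{proof}
If $c=1$, the unique cluster contains $\beta$ marked half-edges, so $X=1$. This settles the case $n=1$, and we now assume $n\geq2$.

Fix a vertex $v_0$. In the sums below, $U$ and $U'$ range over the subsets of $V\setminus\{v_0\}$. We have $\big(1+\exp(-\kappa/32)\big)^n\leq(1+n^{-10})^n\leq2$. We apply Lemma~\ref{lem:cut} and group together the cuts whose weight lies in $[j\kappa,(j+1)\kappa)$. This gives
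$$\sum_{U\neq\emptyset}\sqrt{q_U}\ \leq\ \sqrt2\,\sum_{j\geq1}n^{2(j+1)}n^{-10j}\ \leq\ 3n^{-6}.$$

The cut $\delta(U)$ has no free edge exactly when $U$ is a union of clusters. There are $2^{c-1}$ such sets avoiding $v_0$, including the empty set. Since $X=1$ when $c=1$, we always have $|X-1|\leq2^{c-1}-1$. Therefore
$$|\EE(X)-1|\leq\sum_{U\neq\emptyset}q_U\leq9n^{-12}\leq n^{-8},$$
which also gives $\EE(X)\geq3/4$. Finally, by the Cauchy-Schwarz inequality,
$$\EE(X^2)\leq\EE(4^{c-1})\leq\sum_{U,U'}\sqrt{q_Uq_{U'}}\leq(1+3n^{-6})^2\leq2.\qedhere$$
\end{proof}

Lemmas~\ref{lem:exact} and~\ref{lem:moments} together prove~\eqref{eq:asymptotic}.

\section{Counting and sampling}\label{sec:algo}
We now turn the previous results into algorithms. We first deal with the integral $I$ and with step (i).

We use the following result of Applegate and Kannan~\cite{AK} (see~\cite{LV} for faster algorithms). Let $\Phi$ be a positive function on a box contained in $[0,1]^n$, given by an evaluation oracle, such that $\ln\Phi$ is concave and $\alpha$-Lipschitz. Then, in randomized time polynomial in $n$, $\alpha$ and $1/\eps$, one can
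\begin{itemize}
\item compute $\int\Phi$ within a factor $1\pm\eps$ with probability at least $3/4$,
\item draw a point whose law is within total variation distance $\eps$ of the density $\Phi/\int\Phi$.
\end{itemize}
As usual, failure probabilities can be made exponentially small by taking medians of independent estimates.

\begin{lemma}\label{lem:logconcave}
For every connected graph, one can estimate $I$ within a factor $1\pm\eps$, and draw a configuration within total variation distance $\eps$ of its law, in randomized time polynomial in $m$ and $1/\eps$.
\end{lemma}

\begin{proof}
View each form $x_h$ as a column vector in the basis of $\mathcal{Z}$. The Cauchy-Binet formula gives
$$\Psi(z)=\det\Big(\sum_vz_v\sum_{h\textrm{ at }v}x_hx_h^{\top}\Big).$$
This matrix is linear in $z$, and positive definite when all the $z_v$ are positive. So $\Psi$ can be evaluated in polynomial time, and $\ln\Psi$ is concave on $(0,1]^V$.

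The polynomial $\Psi$ has non-negative coefficients and degree $\beta$. Hence $0\leq\partial\ln\Psi/\partial z_v\leq\beta/\eta$ on the box $[\eta,1]^V$. Since $\Psi$ is non-decreasing in each variable, the complement of this box carries at most a fraction $n\eta$ of the integral. We take $\eta=\eps/(4n)$ and apply the result of Applegate and Kannan on the box.

Step (ii) is performed by deciding the edges one at a time, the conditional probabilities being ratios of determinants by the matrix-tree theorem. Step (iii) is immediate.
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{thm:main}
Let $G$ be a connected graph with $n$ vertices and $m$ edges such that $\kappa(G)\geq400\ln n$. Then the embeddings of maximum genus of $G$ are those with at most two faces. Moreover, given $G$ and $\eps\in(0,1)$, one can perform the following tasks in randomized time polynomial in $m$ and $1/\eps$:
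\begin{itemize}
\item compute the number of embeddings of maximum genus within a factor $1\pm\eps$, with probability at least $3/4$,
\item draw an embedding whose law is within total variation distance $\eps$ of the uniform law on the embeddings of maximum genus.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $m\geq2$ and that $\eps$ is small, and it suffices to achieve errors $O(\eps)$.

We first treat the case where $\beta$ is even, under the weaker hypothesis $\kappa(G)\geq320\ln n$. By Lemmas~\ref{lem:exact} and~\ref{lem:moments} we have $p(G)>0$, so the embeddings of maximum genus are the unicellular ones. Let $M=\lceil8/\eps\rceil$ and $X'=\min(X,M)$. By Lemma~\ref{lem:moments},
\begin{equation}\label{eq:truncation}
0\leq\EE(X)-\EE(X')\leq\EE(X^2)/M\leq\eps/4,\qquad\EE(X')\geq1/2.
\end{equation}
Both algorithms below use a polynomial number of independent configurations. By Lemma~\ref{lem:logconcave}, these can be generated with total error at most $\eps$ in total variation, so we analyze the algorithms as if they were exact.

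For counting, we average $X'$ over $O(\eps^{-2})$ configurations. By Chebyshev's inequality and~\eqref{eq:truncation}, this estimates $\EE(X)$ with relative error $O(\eps)$. We estimate $I$ by Lemma~\ref{lem:logconcave}. By Lemma~\ref{lem:exact}, the number of unicellular embeddings is $2^{-m}I\,\EE(X)\prod_v(d_v-1)!$.

For sampling, we draw configurations and accept each with probability $X'/M$. Except with probability $\eps$, one is accepted within $O(M\ln(1/\eps))$ trials. The law of the accepted configuration is the original law reweighted by $X'$. By~\eqref{eq:truncation}, it is within distance $O(\eps)$ of the law reweighted by $X$. By Lemma~\ref{lem:exact}, the latter is the law of the configuration conditioned on the marking being even.

We then choose uniformly among the outcomes of step (iv) which give an even marking. To do so, we mark at random the free edges outside a spanning tree of each cluster, and complete the marking from the leaves. Up to an error $O(\eps)$, this produces an even marking $S$ with probability proportional to $\wt(S)$. Theorem~\ref{thm:conversion} converts it into the required embedding.\\

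We now suppose that $\beta$ is odd. The graph $G$ has no bridge, since a bridge $e$ would be a cut with $w(e)=0$. We claim that $\kappa(G-e)\geq\kappa(G)-1$ for every edge $e$. Indeed, let $w'$ be the function $w$ of the graph $G-e$, extended by $w'(e)=0$. By Rayleigh monotonicity, $w'\leq w$ on every edge. The sums of $w$ and $w'$ over all edges are $\beta$ and $\beta-1$. So no cut loses more than $1$, as claimed. In particular $\kappa(G-e)\geq320\ln n$, and the even case applies to each graph $G-e$.

For an embedding $\rho$ of $G$ with two faces, let $s(\rho)\in\{1,\ldots,m\}$ be the number of edges incident to both faces. For all other embeddings, let $s(\rho)=0$. Inserting an edge into a unicellular embedding always splits the face in two, and deleting an edge incident to two distinct faces merges them. Hence $s(\rho)$ is the number of edges $e$ such that $\rho$ induces a unicellular embedding of $G-e$. A uniform embedding of $G$ induces a uniform embedding of $G-e$. Therefore
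$$P:=\sum_ep(G-e)=\frac{\sum_\rho s(\rho)}{\prod_v(d_v-1)!}.$$
This is positive, so the embeddings of maximum genus are those with two faces.

Now choose an edge $e$ with probability $p(G-e)/P$, draw a uniform unicellular embedding of $G-e$, and extend it uniformly to an embedding of $G$. This yields $\rho$ with probability proportional to $s(\rho)$. Accept $\rho$ with probability $1/s(\rho)$. The accepted embedding is uniform among those with two faces. The acceptance probability $a$ is at least $1/m$, and the number of embeddings with two faces is $a\,P\prod_v(d_v-1)!$.

We run the algorithms of the even case on the graphs $G-e$ with accuracy $\eps/m$. This estimates $P$, and simulates each trial within total variation distance $O(\eps/m)$. Since $a\geq1/m$, a polynomial number of trials gives both an estimate of $a$ with relative error $O(\eps)$ and a sample with error $O(\eps)$.
\end{proof}

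\section{Additional remarks}\label{sec:remarks}
Theorem~\ref{thm:main} cannot be obtained by filtering uniform embeddings. To see this, let $G$ be a path on $n\geq2$ vertices in which each edge is repeated $k$ times, with $k$ odd and $k-1\geq400\ln n$. Then $\beta$ is even, $\kappa(G)=k-1$, and $\Psi(z)=k^{n-1}\prod_{i<n}(z_i+z_{i+1})^{k-1}$. The inequality $t\leq\exp(t-1)$, applied to $t=(z_i+z_{i+1})/2$, gives $I\leq4\cdot2^{\beta}k^{n-1}(k-1)^{-n}$. By~\eqref{eq:asymptotic},
$$p(G)\leq\frac{8}{k-1}\Big(\frac{k}{2(k-1)}\Big)^{n-1}\leq\Big(\frac23\Big)^{n-1}.$$

The hypothesis of Theorem~\ref{thm:main} can be tested in polynomial time, by computing the effective resistances and then a minimum cut. We have not tried to optimize the constant $400$.

Theorem~\ref{thm:conversion} and Lemmas~\ref{lem:exact} and~\ref{lem:logconcave} hold for all connected graphs. What fails in general is the moment bound of Lemma~\ref{lem:moments}. In a cubic graph, for instance, there are at most $n/2+1$ free edges, so the number of clusters is always linear in $n$. We do not know whether the maximum genus embeddings of cubic graphs can be approximately counted in polynomial time.

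\begin{thebibliography}{99}

\bibitem{AK} D. Applegate and R. Kannan. Sampling and integration of near log-concave functions. In \emph{Proc. 23rd ACM Symposium on Theory of Computing}, pages 156--163, 1991.

\bibitem{BZ} Y. Burman and D. Zvonkine. Cycle factorizations and one-faced graph embeddings. arXiv:0810.3892, 2008.

\bibitem{CR} R. X. F. Chen and C. M. Reidys. On the local genus distribution of graph embeddings. arXiv:1601.02574, 2016.

\bibitem{ChenLiu} X. Chen and K. Liu. An FPRAS for counting common bases of two matroids. arXiv:2610.06724, 2026.

\bibitem{DRWW} G. Dong, H. Ren, N. Wang and H. Wu. The extremal genus embedding of graphs. arXiv:1203.0864, 2012.

\bibitem{ES} R. G. Edwards and A. D. Sokal. Generalization of the Fortuin-Kasteleyn-Swendsen-Wang representation and Monte Carlo algorithm. \emph{Phys. Rev. D}, 38:2009--2012, 1988.

\bibitem{FH} W. Fulton and J. Harris. \emph{Representation Theory: A First Course}. Springer, 1991.

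\bibitem{FGM} M. L. Furst, J. L. Gross and L. A. McGeoch. Finding a maximum-genus graph imbedding. \emph{J. ACM}, 35:523--534, 1988.

\bibitem{GdM} A. Goodall and A. de Mier. Spanning trees of 3-uniform hypergraphs. arXiv:1002.3331, 2010.

\bibitem{Gross} J. L. Gross. Embeddings of graphs of fixed treewidth and bounded degree. \emph{Ars Math. Contemp.}, 7:379--403, 2014.

\bibitem{HZ} J. Harer and D. Zagier. The Euler characteristic of the moduli space of curves. \emph{Invent. Math.}, 85:457--485, 1986.

\bibitem{Karger} D. R. Karger. A randomized fully polynomial time approximation scheme for the all-terminal network reliability problem. \emph{SIAM J. Comput.}, 29:492--514, 1999.

\bibitem{KS} D. R. Karger and C. Stein. A new approach to the minimum cut problem. \emph{J. ACM}, 43:601--640, 1996.

\bibitem{LiuMeng} C. Liu and B. Meng. A simplified proof of the FPRAS for counting perfect matchings. arXiv:2610.26803, 2026.

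\bibitem{LV} L. Lov\'asz and S. Vempala. Fast algorithms for logconcave functions: sampling, rounding, integration and optimization. In \emph{Proc. 47th IEEE Symposium on Foundations of Computer Science}, pages 57--68, 2006.

\bibitem{LP} R. Lyons and Y. Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{OAI-bases} OpenAI. Approximate counting of common bases of two matroids. Preprint, github.com/openai/math, 2026.

\bibitem{OAI-matchings} OpenAI. A fully polynomial randomized approximation scheme for perfect matchings in general graphs. Preprint, github.com/openai/math, 2026.

\bibitem{Stahl} S. Stahl. On the number of maximum genus embeddings of almost all graphs. \emph{European J. Combin.}, 13:119--126, 1992.

\bibitem{Xuong} N. H. Xuong. How to determine the maximum genus of a graph. \emph{J. Combin. Theory Ser. B}, 26:217--225, 1979.

\end{thebibliography}

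\end{document}
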